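\documentclass[centertags,12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}

\def\F{{\mathbb F}}
\def\Z{\mathbb Z}

\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On the value $-1$ of Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moisio proved that in characteristic $p>3$ the Kloosterman sum $K_{q^n}(a)$ differs from $-1$ whenever $a\ne0$ lies in a proper subfield $\F_q$ of $\F_{q^n}$. Kononen, Rinta-aho and V\"a\"an\"anen later removed the subfield hypothesis. This note proves the general statement in a few lines from the definition: a Kloosterman sum equal to $-1$ would make $3/2$ an algebraic integer.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, a power $q>1$ of $p$, and an integer $n\ge1$. Write $\zeta_p=e^{2\pi i/p}$, and write $\Tr$ for the absolute trace of the field $\F_{q^n}$. The Kloosterman sum at $b\in\F_{q^n}^*$ is
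\begin{equation}\label{e:klsum}
K_{q^n}(b)=\sum_{x\in\F_{q^n}^*}\zeta_p^{\Tr(x+b/x)}.
\end{equation}
Many authors add a term $1$ for $x=0$, and for this reason a solution $b$ of $K_{q^n}(b)=-1$ is called a Kloosterman zero. Such zeros give bent functions of Dillon type (see~\cite{CG,HK}). The following \emph{subfield conjecture}, formulated in~\cite{M} and traced there to Lison\v ek~\cite{L}, restricts where they can lie.

\begin{conj}\label{c:subfield}
If $n>1$ and $q^n\ne16$, then $K_{q^n}(a)\ne-1$ for every $a\in\F_q^*$.
\end{conj}

Shparlinski~\cite{S} proved this for $n$ large in terms of $p$, and Lison\v ek and Moisio~\cite{LM} finished the cases $p=2,3$. The case $p>3$ is the main theorem of Moisio~\cite{M}. His proof combines a formula of Carlitz~\cite{C}, a reducibility criterion of Turnwald~\cite{T}, the primitive divisor theorem of Bilu, Hanrot and Voutier~\cite{BHV}, a congruence for the minimal polynomial of $K_q(a)$, and a result of~\cite{LM}. Kononen, Rinta-aho and V\"a\"an\"anen~\cite{KRV} then found a congruence for the rational integer values of Kloosterman sums, and deduced the following stronger result. Moisio's theorem is the case $n>1$, $b\in\F_q^*$.

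\begin{thm}\label{t:main}
If $p>3$, then $K_{q^n}(b)\ne-1$ for every $n\ge1$ and every $b\in\F_{q^n}^*$.
\end{thm}

The purpose of this note is to give a simpler proof of Theorem~\ref{t:main}. Pairing $x$ with $b/x$ shows that $K_{q^n}(b)=-1$ would force $2$ to divide $1+u+u^2$ for some $p$th root of unity $u$. But $1+u+u^2$ divides $3$. None of the results above is used. Nor do we need the irreducibility of the cyclotomic polynomial, Galois conjugation, prime ideals, or any count of solutions of trace equations. The only outside fact required is that a rational algebraic integer lies in $\Z$.

The pairing is a standard device, and no novelty is claimed for it. For $p=3$ the congruence it gives (Lemma~\ref{l:pair}) is the parity criterion of Garaschuk and Lison\v ek~\cite{GL}. The closest earlier work is~\cite{KRV}. I know its results but have not had access to its proofs, which may well use the same pairing. The simplification offered here is the one-line divisibility~\eqref{e:chain}. Remark~\ref{r:count} compares it with the usual way of treating a vanishing character sum.

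\section{Proof of Theorem~\ref{t:main}}

Let $p>3$ and $b\in\F_{q^n}^*$. Congruences and divisibility of numbers refer to the ring $\Z[\zeta_p]$, whose elements are algebraic integers.

\begin{lemma}\label{l:pair}
There is a $u\in\Z[\zeta_p]$ with $u^p=1$ and
\[
K_{q^n}(b)\equiv u+u^{-1}\pmod 2.
\]
\end{lemma}

\begin{proof}
The involution $x\mapsto b/x$ preserves $x+b/x$, so the terms of~\eqref{e:klsum} with $x^2\ne b$ occur in equal pairs. If $b$ is not a square, no terms remain, and $u=1$ will do. If $b=c^2$, the terms with $x=\pm c$ remain, and they add up to $u+u^{-1}$ with $u=\zeta_p^{\Tr(2c)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $K_{q^n}(b)=-1$. Multiplying the congruence of Lemma~\ref{l:pair} by $u$, we see that $2$ divides $1+u+u^2$. The exponents $0,p,2p$ are $0,1,2$ in some order modulo $3$, so $1+X^p+X^{2p}$ is congruent to $1+X+X^2$ modulo $X^3-1$ in $\Z[X]$, and is therefore a multiple of $1+X+X^2$. Putting $X=u$ gives
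\begin{equation}\label{e:chain}
2\ \mid\ 1+u+u^2\ \mid\ 1+u^p+u^{2p}=3.
\end{equation}
Thus $3/2$ is an algebraic integer, which is false.
\end{proof}

The proof is complete, and the two remarks below are not part of it.

\begin{rem}\label{r:count}
The standard approach to a vanishing character sum is through equidistribution (see, for example, \cite[Section~5]{W}). Here it would run as follows. Let $N_t$ be the number of $x\in\F_{q^n}^*$ with $\Tr(x+b/x)=t$. If $K_{q^n}(b)=-1$, the irreducibility of the $p$th cyclotomic polynomial gives $N_0+1=N_1=\dots=N_{p-1}$. Summing shows that the common value is $q^n/p$, which is odd. Each of the $p-1$ fibres with $t\ne0$ then contains a fixed point of $x\mapsto b/x$, although there are at most two fixed points. The divisibility~\eqref{e:chain} dispenses with both the irreducibility theorem and the counting.
\end{rem}

\begin{rem}
The proof of Theorem~\ref{t:main} shows more. Since $u(K_{q^n}(b)+1)$ is congruent modulo $2$ to a divisor of $3$, the number $K_{q^n}(b)+1$ is always invertible modulo $2$ when $p>3$. It also shows what goes wrong for $p=3$, where $1+u+u^2$ can vanish. Indeed, $K_3(1)=\zeta_3+\zeta_3^2=-1$.
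\end{rem}

\end{document}
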